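\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\renewcommand{\subset}{\subseteq}

\title[Aspherical diagonal arrangements]{The $K(\pi,1)$ problem for diagonal arrangements of matroids and vertex decomposable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deleting a vertex with flag link from a simplicial complex does not affect the asphericity of the complement of its real diagonal arrangement. It follows that a diagonal arrangement coming from a vertex decomposable complex is $K(\pi,1)$ exactly when its subspaces have codimension at most two. In particular, every matroid of rank three gives a $K(\pi,1)$ arrangement.
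\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex with finite vertex set $V$. A \emph{missing face} of $K$ is a minimal subset of $V$ which is not a face. The \emph{diagonal arrangement} $\ca(K)$ consists of the subspaces
\[
D_I=\{x\in\R^V : x_a=x_b \text{ for all } a,b\in I\},
\]
where $I$ runs over the missing faces. Its complement
\[
M(K)=\R^V-\bigcup_I D_I
\]
is the configuration space of particles on a line, labeled by $V$, in which a set of particles may occupy one point only if it is a face of $K$. The cohomology of $M(K)$ can be read from resolutions over the Stanley--Reisner ring of $K$ \cite{PRW}, but much less is known about its homotopy groups. We say that $\ca(K)$ is a \emph{$K(\pi,1)$ arrangement} if every component of $M(K)$ is aspherical.

The $K(\pi,1)$ problem for diagonal arrangements asks when this happens, see \cite{Tril}. An easy necessary condition is that every $D_I$ has codimension at most two, that is, $|I|\le 3$. Tril showed that this is not sufficient, using the missing faces $123$, $345$, $156$ \cite[Example 3.7]{Tril}. The answer is known to be positive in the following cases:
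\begin{enumerate}
\item $K$ is a complete graph, by Khovanov \cite{Khovanov};
\item all vertices but one span a simplex, and the remaining vertex has flag link; here $M(K)$ is homotopy equivalent to an aspherical real moment-angle complex, see \cite{PV} and \cite[Proposition 2.6]{Tril};
\item any two facets of $K$ share at most one vertex, by Tril \cite[Theorem 1.2]{Tril}.
\end{enumerate}

Matroids give a natural family of test cases. For a matroid of rank $r\ge 2$ on $V$, take the subspaces $D_I$ where $I$ is a basis; they have codimension $r-1$. Kim \cite{Kim} studied the diagonal arrangements for which the Alexander dual $K^\vee$ is shellable, a class which includes these. He deduced the $K(\pi,1)$ property for certain matroids of rank three from a criterion of Davis, Januszkiewicz and Scott \cite[Corollary 4.4.3]{DJS}. However, this criterion is false as stated \cite[Remark 1]{Tril}. Case (3) covers simple matroids of rank three, but it does not allow parallel elements. We settle the problem for all matroids, and more generally whenever $K^\vee$ is vertex decomposable.

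\begin{theorem}\label{thm:vd}
Suppose $K^\vee$ is vertex decomposable. Then $\ca(K)$ is a $K(\pi,1)$ arrangement if and only if every missing face of $K$ has at most three vertices.
\end{theorem}

\begin{cor}\label{cor:matroid}
The diagonal arrangement given by the bases of a matroid of rank $r\ge 2$ is a $K(\pi,1)$ arrangement if and only if $r\le 3$.
\end{cor}

For instance, the complement of all the subspaces $x_i=y_j=z_k$ in $\R^l\times\R^m\times\R^n$ is aspherical. Theorem~\ref{thm:vd} comes from the following result, which applies to arbitrary complexes. We write $K-v$ for the full subcomplex on $V-\{v\}$.

\begin{theorem}\label{thm:main}
Let $v$ be a vertex of $K$ whose link is a flag complex. Then $\ca(K)$ is a $K(\pi,1)$ arrangement if and only if $\ca(K-v)$ is.
\end{theorem}

\begin{definition}
A \emph{flag elimination order} for $K$ is an ordering $v_1,\dots,v_m$ of $V$ such that each $v_i$ has flag link in the full subcomplex on $\{v_i,\dots,v_m\}$.
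\end{definition}

\begin{cor}\label{cor:order}
If $K$ has a flag elimination order, then $\ca(K)$ is a $K(\pi,1)$ arrangement. If moreover every missing face has three vertices, then $\pi_1M(K)$ is an iterated semidirect product of groups acting freely on finite dimensional $\mathrm{CAT}(0)$ cube complexes.
\end{cor}

If all vertex links of $K$ are flag, then any ordering is a flag elimination order. In cases (1) and (3) the vertex links are disjoint unions of simplices, and in case (2) one starts with the distinguished vertex. So Corollary~\ref{cor:order} contains all three cases. It also applies to every triangulation of a closed connected surface other than the boundary of a tetrahedron.

Case (3) is exactly the case in which the standard metric on the permutohedral model of $M(K)$ is non-positively curved \cite[Theorem 1.1]{Tril}, so we need to look for non-positive curvature elsewhere. Following Fadell and Neuwirth \cite{FN}, we consider the map $M(K)\to M(K-v)$ which forgets one particle. For particles on a line this is usually not a fibration. Nevertheless, when $M(K-v)$ is aspherical, the homotopy fiber has a combinatorial model, which we call the \emph{cut complex}. It is a cube complex whose vertices record which particles lie to the left of $v$, together with a sheet of the universal cover of $M(K-v)$.

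\begin{theorem}\label{thm:npc}
If the link of $v$ is flag, then the cut complex of $(K,v)$ is locally $\mathrm{CAT}(0)$.
\end{theorem}

We do not classify all $K(\pi,1)$ diagonal arrangements. A flag elimination order is not necessary: if the missing faces are $123$ and $456$, then $M(K)$ is homotopy equivalent to a torus and no vertex has flag link. On the other hand, the codimension condition is not sufficient even for $2$-dimensional complexes (Proposition~\ref{prop:turan}). We do not know whether ``vertex decomposable'' can be weakened to ``shellable'' in Theorem~\ref{thm:vd}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes notation and records some elementary facts about $M(K)$. In Section~\ref{sec:cut} we construct the cut complex and prove Theorems~\ref{thm:main} and~\ref{thm:npc}, assuming one statement about its links (Proposition~\ref{prop:key}). Section~\ref{sec:examples} treats vertex decomposable complexes, matroids and $2$-dimensional complexes. Proposition~\ref{prop:key} is proved in Section~\ref{sec:links}.

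\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
We regard a simplicial complex as a family of sets closed under taking subsets. Every singleton of $V$ is a face of $K$. For $A\subset V$, let $K_A$ be the full subcomplex on $A$. The \emph{link} of $v$ is
\[
\lk(v,K)=\{\sigma\subset V-\{v\} : \sigma\cup\{v\}\in K\}.
\]
A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. Full subcomplexes of flag complexes are flag. Thus if $v$ has flag link in $K$, it has flag link in $K_A$ whenever $v\in A$.

The \emph{Alexander dual} of $K$ is $K^\vee=\{F\subset V: V-F\notin K\}$. Its facets are the complements of the missing faces of $K$. (Some elements of $V$ may fail to be vertices of $K^\vee$.) If $v$ is a vertex of $K^\vee$, then $\lk(v,K^\vee)=(K-v)^\vee$, where the second dual is taken in $V-\{v\}$.

\begin{definition}[\cite{PB}, {\cite[Section 11]{BW}}]
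A complex $\Delta$ is \emph{vertex decomposable} if it has at most one facet, or if it has a vertex $v$ such that $\lk(v,\Delta)$ and $\Delta-v$ are vertex decomposable and no facet of $\lk(v,\Delta)$ is a facet of $\Delta-v$. Such a vertex is a \emph{shedding vertex}.
\end{definition}

\subsection{Cube complexes and nerves}
A possibly disconnected space is called \emph{aspherical} if each of its components is. We use two standard results.

\begin{theorem}[Gromov, see {\cite[Theorems II.5.20 and II.4.1]{BH}}]\label{thm:gromov}
Let $C$ be a finite dimensional cube complex in which the link of every vertex is a flag simplicial complex. Then $C$ is locally $\mathrm{CAT}(0)$, and the universal cover of each component is $\mathrm{CAT}(0)$. In particular, $C$ is aspherical.
\end{theorem}

Our cube complexes need not be locally finite. This causes no difficulty, since the metric topology and the CW topology give the same homotopy type \cite{Dowker}.

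\begin{theorem}[{\cite[Corollary 4G.3]{Hatcher}}]\label{thm:nerve}
Suppose a paracompact space has an open cover in which every non-empty finite intersection is contractible. Then the space is homotopy equivalent to the nerve of the cover.
\end{theorem}

\subsection{Separated configurations}
Most of our homotopy equivalences come from sliding some of the particles along the line.

\begin{lem}\label{lem:flow}
Let $U\subset P$ be open subsets of $\R^n$ and let $w\in\R^n$. Suppose that the translations $x\mapsto x+\lambda w$ with $\lambda\ge 0$ map $U$ into $U$ and $P$ into $P$, and that every point of $P$ is mapped into $U$ by one of them. Then the inclusion $U\to P$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The sets $\{x\in P: x+\lambda w\in U\}$ form an increasing open cover of $P$. So every compact subset of $P$ is mapped into $U$ by a single translation. Hence any map $(D^k,\partial D^k)\to (P,U)$ with $k\ge 0$ is homotopic, through maps of pairs, to a map into $U$. Now apply Whitehead's theorem.
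\end{proof}

For $A\subset V$ we write $M_A=M(K_A)$, so $M_\emptyset$ is a point. A point $x\in\R^A$ lies in $M_A$ exactly when all its \emph{level sets} $\{a\in A: x_a=t\}$ are faces of $K$. The set $M_A$ is open and non-empty, and $M_A=\R^A$ if $A\in K$.

Let $\alpha=(A_1|\cdots|A_r)$ be an ordered partition of $A$, where empty blocks are allowed. Define
\[
M(\alpha)=\{x\in M_A : x_a<x_b \text{ whenever } a\in A_i,\ b\in A_j \text{ and } i<j\}.
\]
By the \emph{universal cover} of $M_A$ we mean the disjoint union of the universal covers of its components. An \emph{elevation} of an open set $U\subset M_A$ is a component of the preimage of $U$ in the universal cover.

\begin{lem}\label{lem:sep}
Let $\alpha=(A_1|\cdots|A_r)$ be an ordered partition of $A$.
\begin{enumerate}
\item The inclusion $M(\alpha)\to M_{A_1}\times\dots\times M_{A_r}$ is a homotopy equivalence.
\item Every elevation of $M(\alpha)$ is simply connected.
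\item If $M_A$ is aspherical, then every elevation of $M(\alpha)$ is contractible, and $M_B$ is aspherical for every $B\subset A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\prod_i M_{A_i}\subset\R^A$. Then $M(\alpha)\subset M_A\subset P$. If a point of $P$ satisfies the inequalities defining $M(\alpha)$, then each of its level sets lies in one block, so the point belongs to $M(\alpha)$. Thus (1) follows from Lemma~\ref{lem:flow}, with $w_a=i$ for $a\in A_i$. As this equivalence factors through $M_A$, the inclusion $M(\alpha)\to M_A$ is injective on all homotopy groups, for every base point. This gives (2) and the first part of (3). For the second part, take $\alpha=(B|A-B)$ and use (1).
\end{proof}

\begin{cor}\label{cor:necessary}
If $\ca(K)$ is a $K(\pi,1)$ arrangement, then every missing face has at most three vertices.
\end{cor}

\begin{proof}
If $I$ is a missing face, then $M_I$ is the complement of a line in $\R^I$, so it is homotopy equivalent to $S^{|I|-2}$. Apply Lemma~\ref{lem:sep}(3).
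\end{proof}

\section{The cut complex and its curvature}\label{sec:cut}

Throughout this section we fix $v\in V$, and put $W=V-\{v\}$ and $L=\lk(v,K)$. Let $\rho\colon X\to M_W$ be the universal cover. All elevations are taken in $X$. Writing $t$ for the coordinate of $v$, we have
\[
M_V=\bigl\{(x,t)\in M_W\times\R : \{a\in W: x_a=t\}\in L\bigr\}.
\]

\subsection{The cut complex}
A \emph{type} is an ordered partition $\eps=(S|\sigma|T)$ of $W$ with $\sigma\in L$. For another type $\eps'=(S'|\sigma'|T')$, we write $\eps'\le\eps$ if $S\subset S'$ and $T\subset T'$. We identify $\eps$ with the face of $[0,1]^W$ on which the coordinates in $S$ equal $0$ and those in $T$ equal $1$. Every face of a type is a type, and $\le$ is inclusion of faces.

A \emph{cube} is a pair $c=(\eps,E)$, where $\eps=(S|\sigma|T)$ is a type and $E$ is an elevation of $M(\eps)$. We call $\sigma$ the \emph{label} of $c$. We write $(\eps',E')\le(\eps,E)$ if $\eps'\le\eps$ and $E'\cap E\ne\emptyset$.

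\begin{lem}\label{lem:faces}
Let $c=(\eps,E)$ be a cube.
\begin{enumerate}
\item If $\eps'\le\eps$, then $E\cap\rho^{-1}(M(\eps'))$ is non-empty and connected. Hence there is exactly one cube $c'\le c$ of type $\eps'$.
\item The relation $\le$ is a partial order on cubes, and taking types is an isomorphism from $\{c':c'\le c\}$ to the poset of faces of $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\eps=(S|\sigma|T)$, and let $\eps''\le\eps'\le\eps$. Then $M(\eps)\cap M(\eps')\cap M(\eps'')=M(\alpha)$, where $\alpha$ is obtained from $\eps$ by splitting $\sigma$ into consecutive blocks. These blocks are faces of $K$. So by Lemma~\ref{lem:sep}(1), the inclusions of $M(\alpha)$ and of $M(\eps)$ into $M_S\times\R^\sigma\times M_T$ are homotopy equivalences. Hence so is $M(\alpha)\to M(\eps)$, and therefore $E\cap\rho^{-1}(M(\alpha))$ is non-empty and connected. Taking $\eps''=\eps'$ gives (1).

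Suppose $(\eps'',E'')\le(\eps',E')\le(\eps,E)$, and choose $y\in E\cap\rho^{-1}(M(\alpha))$. Applying (1) twice, we get $y\in E'$ and then $y\in E''$. So $\le$ is transitive. The rest of (2) follows from transitivity and the uniqueness in (1).
\end{proof}

\begin{definition}
The \emph{cut complex} $C=C(K,v)$ is obtained by taking a copy of the face $\eps\subset[0,1]^W$ for each cube $c=(\eps,E)$, and identifying the copy for $c'$ with the corresponding face of the copy for $c$ whenever $c'\le c$.
\end{definition}

By Lemma~\ref{lem:faces}, $C$ is a finite dimensional cube complex with embedded cubes, and its barycentric subdivision is the geometric realization of the poset of cubes. Each edge is labeled by a vertex of $L$. At each of its vertices, a cube with label $\sigma$ has exactly one edge labeled $a$ for each $a\in\sigma$.

\subsection{The homotopy type of the cut complex}
Let
\[
Y=\{(y,t)\in X\times\R : (\rho(y),t)\in M_V\}.
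\]
This is the covering space of $M_V$ obtained by pulling back $X$. We compare it with $C$ by taking the nerve of a cover indexed by elevations. Arguments of this kind are used for complexified arrangements in \cite{CD} and \cite[Section 3]{GH}.

\begin{prop}\label{prop:model}
If $M_W$ is aspherical, then $Y$ is homotopy equivalent to $C$.
\end{prop}

\begin{proof}
For $\sigma\subset W$ put $r_\sigma(x,t)=\max_{a\in\sigma}|x_a-t|$, with $r_\emptyset=0$. For a type $\eps=(S|\sigma|T)$, define the open set
\[
O(\eps)=\{(x,t)\in M_V : x_a<t-r_\sigma \text{ for } a\in S,\ \ x_a>t+r_\sigma \text{ for } a\in T\}.
\]
The projection $(x,t)\mapsto x$ maps $O(\eps)$ into $M(\eps)$. These sets cover $M_V$: given $(x,t)$, sort the elements $a\in W$ into three blocks according to the sign of $x_a-t$. If $(x,t)\in O(\eps)$, then $S=\{a:x_a<t-r_\sigma\}$ and $T=\{a:x_a>t+r_\sigma\}$. Consequently $O(\eps)$ and $O(\eps')$ can meet only if $\eps$ and $\eps'$ are comparable.

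Let $\eps_0\le\dots\le\eps_k$ be a chain of types, with $\eps_i=(S_i|\sigma_i|T_i)$, and let $O=\bigcap_i O(\eps_i)$. We claim that the projection $O\to M(\eps_k)$ is a homotopy equivalence. Let $Q\subset\R^{\sigma_k}\times\R$ be defined by the inequalities
\[
x_a<t-r_{\sigma_i}\quad(a\in S_i\cap\sigma_k),\qquad x_a>t+r_{\sigma_i}\quad(a\in T_i\cap\sigma_k)
\]
for all $i$. It is open and convex, since each $r_{\sigma_i}$ is a convex function. It is also non-empty: take $t=0$, take $x_a=0$ for $a\in\sigma_0$, and for $a\in\sigma_i-\sigma_{i-1}$ take $x_a=-i$ if $a\in S_0$ and $x_a=i$ if $a\in T_0$. Since $\sigma_k\cup\{v\}\in K$ and $r_{\sigma_i}\le r_{\sigma_k}$, the set $O$ consists precisely of the points of $M_{S_k}\times Q\times M_{T_k}$ which satisfy the inequalities defining $O(\eps_k)$. Apply Lemma~\ref{lem:flow}, moving the particles of $S_k$ to the left and those of $T_k$ to the right. It shows that $O\to M_{S_k}\times Q\times M_{T_k}$ is a homotopy equivalence. Hence so is the projection $O\to M_{S_k}\times M_{T_k}$. The same holds for $M(\eps_k)\to M_{S_k}\times M_{T_k}$ by Lemma~\ref{lem:sep}(1), and the claim follows.

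For a cube $c=(\eps,E)$, put
\[
O_c=\{(y,t)\in Y: y\in E \text{ and } (\rho(y),t)\in O(\eps)\}.
\]
These sets form an open cover of $Y$. If $O_c$ meets $O_{c'}$, then the types of $c$ and $c'$ are comparable and their elevations meet, so $c$ and $c'$ are comparable. Conversely, let $c_0\le\dots\le c_k$ be a chain with $c_i=(\eps_i,E_i)$, and let $O$ be as above. By Lemma~\ref{lem:faces}(1), a point of $E_k$ lying over $M(\eps_i)$ belongs to $E_i$. Thus
\[
\bigcap_i O_{c_i}=\{(y,t)\in Y: y\in E_k \text{ and } (\rho(y),t)\in O\}.
\]
This is the pullback of $E_k\to M(\eps_k)$ along the homotopy equivalence $O\to M(\eps_k)$. It is therefore homotopy equivalent to $E_k$, which is contractible by Lemma~\ref{lem:sep}(3). So the nerve of the cover is the barycentric subdivision of $C$, and Theorem~\ref{thm:nerve} applies.
\end{proof}

\subsection{Non-positive curvature}
The next proposition makes no assumption on $K$ or $v$. Its proof occupies Section~\ref{sec:links}.

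\begin{prop}\label{prop:key}
Let $o$ be a vertex of $C$, and let $\sigma\in L$ with $|\sigma|\ge 2$. For each $a\in\sigma$, let $e_a$ be an edge at $o$ labeled $a$. If any two of these edges lie in a common square, then exactly one cube with label $\sigma$ contains all of them.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
Let $o$ be a vertex of $C$. The edges of a cube at $o$ are distinct, and they determine the cube by the uniqueness in Proposition~\ref{prop:key}. So the link of $o$ is a simplicial complex. Now take a set of at least two edges at $o$, any two of which lie in a square. Their labels are distinct and pairwise adjacent in $L$. As $L$ is flag, the labels form a face $\sigma\in L$, and by Proposition~\ref{prop:key} the edges span a cube. Hence the link of $o$ is flag, and Theorem~\ref{thm:gromov} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
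If $M_V$ is aspherical, then so is $M_W$ by Lemma~\ref{lem:sep}(3). Conversely, suppose $M_W$ is aspherical. Then $Y$ is homotopy equivalent to $C$ by Proposition~\ref{prop:model}, and $C$ is aspherical by Theorems~\ref{thm:npc} and~\ref{thm:gromov}. Since $Y\to M_V$ is a surjective covering map, $M_V$ is aspherical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The first assertion follows from Theorem~\ref{thm:main} by induction on $|V|$. If every missing face has three vertices, then each $M_A$ is connected. Take $v=v_1$. The projection $M_V\to M_W$ restricts to a homotopy equivalence on $M(W|\{v\})$, so it is a split surjection on fundamental groups. Hence $Y$ is connected and $\pi_1M_V\cong\pi_1C\rtimes\pi_1M_W$. The group $\pi_1C$ acts freely on the universal cover of $C$, and we conclude by induction.
\end{proof}

\section{Some classes of diagonal arrangements}\label{sec:examples}

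\subsection{Vertex decomposable complexes and matroids}

\begin{lem}\label{lem:exchange}
Suppose every missing face of $K$ has at most three vertices. Suppose also that for every missing face $I$ with $v\notin I$, there is a missing face $I'$ with $v\in I'\subset I\cup\{v\}$. Then $\lk(v,K)$ is flag.
\end{lem}

\begin{proof}
Let $\sigma$ be a set of pairwise adjacent vertices of the link. If $\sigma\cup\{v\}\notin K$, then $\sigma\cup\{v\}$ contains a missing face, hence one of the form $I'\ni v$. Then $I'-\{v\}$ is a subset of $\sigma$ with at most two elements which is not in the link. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
The condition is necessary by Corollary~\ref{cor:necessary}. Assume that it holds. By Corollary~\ref{cor:order} it suffices to find a flag elimination order, which we do by induction on $|V|$. If $K$ has no missing face, then it is a simplex and any order works. If $K$ has exactly one missing face, choose $v$ in it. Then $v$ has flag link by Lemma~\ref{lem:exchange}, and $K-v$ is a simplex.

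Otherwise, let $v$ be a shedding vertex of $\Delta=K^\vee$. Let $I$ be a missing face with $v\notin I$. Then $F=V-I$ is a facet of $\Delta$ containing $v$, and $F-\{v\}$ is a facet of $\lk(v,\Delta)$. So $F-\{v\}$ is properly contained in a face of $\Delta-v$. Extend that face to a facet $F'$ of $\Delta$. We have $v\notin F'$, since otherwise $F'$ would properly contain $F$. Thus $I'=V-F'$ is a missing face with $v\in I'\subset I\cup\{v\}$. By Lemma~\ref{lem:exchange}, $v$ has flag link in $K$.

The missing faces of $K-v$ are missing faces of $K$, and $(K-v)^\vee=\lk(v,\Delta)$ is vertex decomposable. By induction $K-v$ has a flag elimination order, and we place $v$ in front of it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Let $K$ consist of the non-spanning sets of the matroid. It contains all singletons because $r\ge2$, and its missing faces are the bases. The complex $K^\vee$ consists of the independent sets of the dual matroid, so it is vertex decomposable by \cite{PB}. Now apply Theorem~\ref{thm:vd}.
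\end{proof}

Theorem~\ref{thm:vd} also applies whenever $K^\vee$ is shifted, since shifted complexes are vertex decomposable \cite[Theorem 11.3]{BW}.

\subsection{Complexes of dimension two}
If $\dim K\le 2$, then a vertex link is flag exactly when it contains no $3$-cycle. This gives a large supply of $K(\pi,1)$ arrangements. For example, divide $V$ into three parts, and let $K$ consist of the complete graph on $V$ together with any family of triangles having one vertex in each part. All vertex links are bipartite graphs, so Corollary~\ref{cor:order} applies.

\begin{prop}\label{prop:surface}
Let $K$ be a triangulation of a closed connected surface. Then $\ca(K)$ is a $K(\pi,1)$ arrangement if and only if $K$ is not the boundary of a tetrahedron.
\end{prop}

\begin{proof}
The boundary of a tetrahedron is excluded by Corollary~\ref{cor:necessary}. In any other triangulation, no two vertices of degree three are adjacent. List first the vertices of degree at least four, whose links are flag. The remaining vertices span no edge, so listing them in any order completes a flag elimination order.
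\end{proof}

The six-vertex triangulation of the projective plane is its own Alexander dual, and it is not shellable. So Corollary~\ref{cor:order} reaches beyond the class studied in \cite{Kim}.

One might hope that the condition of Corollary~\ref{cor:necessary} is sufficient in dimension two. The following example, based on Tur\'an's construction of triple systems without tetrahedra, shows that it is not.

\begin{prop}\label{prop:turan}
Let $V$ be the disjoint union of three sets $B_i=\{a_i,b_i,c_i\}$, where $i\in\Z/3$. Let $K$ be the complex whose missing faces are the sets $B_i$ and the triples with two vertices in $B_i$ and one in $B_{i-1}$. Then $\dim K=2$ and $\pi_2M(K)\neq0$.
\end{prop}

\begin{proof}
A set of four vertices either contains some $B_i$, or meets the three parts in $2,2,0$ or $2,1,1$ vertices. In each case it contains a missing face. Since $\{a_0,a_1,a_2\}\in K$, we have $\dim K=2$. Put $M=M(K)$ and
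\[
H_i=\{x\in M: x_s<x_{a_i}=x_{b_i}<x_{c_i} \text{ for all } s\in B_{i-1}\}.
\]
On $M\cap\{x_{a_i}=x_{b_i}\}$, none of the coordinates indexed by $B_{i-1}\cup\{c_i\}$ can equal $x_{a_i}$. So $H_i$ is a hypersurface which is closed in $M$. Intersection with $H_i$ defines a class $u_i\in H^1(M;\Z/2)$ which vanishes on $M-H_i$. On $H_i$ we have $x_{a_{i-1}}<x_{a_i}$, so $H_0\cap H_1\cap H_2=\emptyset$. Thus the open sets $M-H_i$ cover $M$, and $u_0u_1u_2=0$.

Let $z(\theta)=(0,\sin\theta,\cos\theta)$ for $\theta\in S^1$. Its three coordinates are never all equal, and they are distinct on the arc $J=(\pi/2,\pi)$. Give $S^1$ a cell structure with a single vertex, lying in $J$, and let $Z$ be the $2$-skeleton of $(S^1)^3$. The sets $\{\theta_i\in J\}$ cover $Z$; let $(\varphi_i)$ be a partition of unity subordinate to them. The functions $3-9\varphi_i$ have sum zero, so there are continuous functions $h_i$ on $Z$ with $h_i-h_{i-1}=3-9\varphi_i$ for all $i\in\Z/3$. Define $f\colon Z\to\R^V$ by
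\[
(x_{a_i},x_{b_i},x_{c_i})=z(\theta_i)+(h_i,h_i,h_i).
\]
If two coordinates in $B_i$ agree, then $\theta_i\notin J$ and $h_i-h_{i-1}=3$. In that case all coordinates in $B_{i-1}$ are smaller than all those in $B_i$. Hence $f(Z)\subset M$ and $f^{-1}(H_i)=\{\theta_i=0\}$. The $i$th coordinate circle crosses $H_i$ once, transversally, and the other two miss it. So the classes $f^*u_i$ are the standard basis of $H^1(Z;\Z/2)=H^1((S^1)^3;\Z/2)$. If $\pi_2M=0$, then $f$ extends over $(S^1)^3$, where the product of these classes is non-zero. This contradicts $u_0u_1u_2=0$.
\end{proof}

\section{Links in the cut complex}\label{sec:links}

We return to the notation of Section~\ref{sec:cut} and prove Proposition~\ref{prop:key}. Let $o=((S|\emptyset|T),E)$, $\sigma$ and $(e_a)_{a\in\sigma}$ be as in that statement. Thus $E$ is an elevation of $M(S|T)$, and it is simply connected by Lemma~\ref{lem:sep}(2). We will replace the edges $e_a$ by open subsets of $E$ and prove a Helly property for these subsets. The method is modeled on the use of retractions onto parabolic subgroups by Godelle and Paris \cite{GP}, with translations of particles in place of the retractions.

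\subsection{Cubes at a vertex}
For $\tau\subset\sigma$, a cube with label $\tau$ containing $o$ must have type $\eps_\tau=(S-\tau|\tau|T-\tau)$. Put
\[
R_\tau=M(\eps_\tau)\cap M(S|T)=M(S-\tau\,|\,S\cap\tau\,|\,T\cap\tau\,|\,T-\tau).
\]
We write $R_a$ for $R_{\{a\}}$, and note that $R_a=M(\eps_{\{a\}})$. For a cube $c=(\eps_\tau,E_c)$ containing $o$, let $F_c=E_c\cap E$. By Lemma~\ref{lem:faces}(1), the assignment $c\mapsto F_c$ is a bijection from the cubes with label $\tau$ containing $o$ to the elevations of $R_\tau$ contained in $E$.

For $a\in\sigma$ we define an open set $N_a$ and a vector $w_a\in\R^W$ as follows, where $\mathbf 1_A$ is the indicator vector of $A$:
\begin{align*}
N_a&=\{x\in M(S|T): x_a>x_s \text{ for all } s\in S-\sigma\}, & w_a&=\mathbf 1_{T\cup\{a\}} && \text{if } a\in S,\\
N_a&=\{x\in M(S|T): x_a<x_s \text{ for all } s\in T-\sigma\}, & w_a&=-\mathbf 1_{S\cup\{a\}} && \text{if } a\in T.
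\end{align*}
It is immediate from the definitions that
\begin{equation}\label{eq:RN}
R_\tau\subset N_a \quad\text{for } a\in\tau\subset\sigma, \qquad\text{and}\qquad R_\sigma=\bigcap_{a\in\sigma}N_a.
\end{equation}

\begin{lem}\label{lem:translate}
Let $a,b\in\sigma$.
\begin{enumerate}
\item If $Z\subset M(S|T)$ is compact, then $Z+\lambda w_a\subset R_a$ for all sufficiently large $\lambda$.
\item For $\lambda\ge0$ we have $N_a+\lambda w_a\subset N_a$ and $R_a+\lambda w_a\subset R_a$.
\item If $x\in N_b$, $\lambda\ge0$ and $x+\lambda w_a\in M(S|T)$, then $x+\lambda w_a\in N_b$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may assume $a\in S$. Let $x\in M(S|T)$ and $x'=x+\lambda w_a$ with $\lambda\ge0$. The coordinates of $x'$ in $S$ are still smaller than those in $T$. A level set of $x'$ not containing $a$ lies in a level set of $x$, so it is a face of $K$. Hence $x'\in M(S|T)$ provided that the level set containing $a$ is a face.

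If $\lambda>\max_{s\in S}(x_s-x_a)$, then that level set is $\{a\}$ and $x'\in R_a$. This proves (1). If $x\in N_a$, then that level set is contained in $\sigma$, which is a face of $K$. As the inequalities defining $N_a$ and $R_a$ persist, we get (2). For (3), each inequality defining $N_b$ inside $M(S|T)$ compares $x_b$ with some $x_s$, where $s\notin\sigma$ lies in the same block of $(S|T)$ as $b$. The difference $x_b-x_s$ is unchanged if $b\ne a$, and it does not decrease if $b=a$.
\end{proof}

Let $\tN_a\subset E$ be the elevation of $N_a$ which contains $F_{e_a}$.

\begin{lem}\label{lem:edge}
Let $c$ be a cube containing $o$ with label $\tau\subset\sigma$, and let $a\in\tau$. Then $e_a$ is an edge of $c$ if and only if $F_c\subset\tN_a$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:translate} and~\ref{lem:flow}, the inclusion $R_a\to N_a$ is a homotopy equivalence. So each elevation of $N_a$ contains exactly one elevation of $R_a$. Let $e$ be the edge of $c$ at $o$ labeled $a$. Its elevation is $F_e\subset E$, and this meets $E_c$, hence meets $F_c$. By \eqref{eq:RN}, the sets $F_c$ and $F_e$ therefore lie in the same elevation of $N_a$. This elevation is $\tN_a$ exactly when $F_e=F_{e_a}$, that is, when $e=e_a$.
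\end{proof}

\subsection{Translating paths}
Let $\gamma$ be a path in $E$ whose endpoints $y_0,y_1$ lie in $\tN_a$. For $\Lambda>0$, consider the path in $\R^W$ made of three pieces:
\begin{itemize}
\item the segment from $\rho(y_0)$ to $\rho(y_0)+\Lambda w_a$;
\item the translated path $\rho\gamma+\Lambda w_a$;
\item the segment from $\rho(y_1)+\Lambda w_a$ to $\rho(y_1)$.
\end{itemize}
For large $\Lambda$ this path lies in $N_a$, by Lemma~\ref{lem:translate}(1) and (2). Let $\gamma^a$ be its lift starting at $y_0$. This is a path in $\tN_a$.

\begin{lem}\label{lem:push}
For sufficiently large $\Lambda$, the path $\gamma^a$ ends at $y_1$.
\end{lem}

\begin{proof}
Choose a path $\delta$ in $\tN_a$ from $y_0$ to $y_1$. As $E$ is simply connected, $\rho\gamma$ and $\rho\delta$ are homotopic relative to their endpoints in $M(S|T)$. For large $\Lambda$, the translate of this homotopy by $\Lambda w_a$ lies in $N_a$, by Lemma~\ref{lem:translate}(1). So $\rho\gamma^a$ and $\rho\delta^a$ are homotopic relative to their endpoints in $N_a$. By Lemma~\ref{lem:translate}(2), the paths $\rho\delta+\lambda w_a$ with $0\le\lambda\le\Lambda$ all lie in $N_a$, and they give such a homotopy between $\rho\delta^a$ and $\rho\delta$. Hence $\gamma^a$ and $\delta$ end at the same point.
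\end{proof}

\subsection{The Helly property}
For non-empty $\tau\subset\sigma$, put $N_\tau=\bigcap_{a\in\tau}N_a$ and $\tN_\tau=\bigcap_{a\in\tau}\tN_a$. Then $\tN_\tau$ is a union of elevations of $N_\tau$. So a path in $X$ which meets $\tN_\tau$ and projects into $N_\tau$ is contained in $\tN_\tau$.

\begin{lem}\label{lem:helly}
For every non-empty $\tau\subset\sigma$, the set $\tN_\tau$ is non-empty and connected.
\end{lem}

\begin{proof}
We induct on $|\tau|$, the case $|\tau|=1$ being clear. Let $|\tau|\ge2$ and choose $a\in\tau$.

Let $y_0,y_1\in\tN_\tau$. By induction they are joined by a path $\gamma$ in $\tN_{\tau-\{a\}}$. By Lemma~\ref{lem:translate}(3), all three pieces of $\gamma^a$ project into $N_\tau$. So $\gamma^a$ lies in $\tN_\tau$, and it joins $y_0$ to $y_1$ by Lemma~\ref{lem:push}. It remains to show that $\tN_\tau\neq\emptyset$.

If $\tau=\{a,b\}$, let $c$ be a square containing $e_a$ and $e_b$. Then $F_c\subset\tN_\tau$ by Lemma~\ref{lem:edge}. If $|\tau|\ge3$, choose $b\in\tau-\{a\}$ and put $\eta=\tau-\{a,b\}$. By induction there are points
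\[
y_0\in\tN_{\eta\cup\{a\}},\qquad z\in\tN_{\eta\cup\{b\}},\qquad y_1\in\tN_{\{a,b\}}.
\]
Let $\gamma$ run from $y_0$ to $z$ inside $\tN_\eta$, and then from $z$ to $y_1$ inside $\tN_b$. By Lemma~\ref{lem:push}, $\gamma^a$ is a path in $\tN_a$ from $y_0$ to $y_1$. Let $z'$ be the point on its middle piece which corresponds to $z$. By Lemma~\ref{lem:translate}(3), the part of $\gamma^a$ from $y_0$ to $z'$ projects into $N_\eta$, and the part from $z'$ to $y_1$ projects into $N_b$. The first part starts in $\tN_\eta$ and the second ends in $\tN_b$. Hence $z'\in\tN_\eta\cap\tN_b\cap\tN_a=\tN_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:edge}, the cubes with label $\sigma$ which contain every $e_a$ correspond bijectively to the elevations of $R_\sigma$ contained in $\tN_\sigma$. Since $R_\sigma=N_\sigma$ by \eqref{eq:RN}, these elevations are the components of $\tN_\sigma$. By Lemma~\ref{lem:helly} there is exactly one.
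\end{proof}

\end{document}
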